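\documentclass{article}
\usepackage[top=1in,bottom=1.1in,left=1in,right=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cov}{cov}
\newcommand{\cco}{\overline{\operatorname{co}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Continuous Lipschitz Extension Operators without Selection Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Esp\'inola and Nicolae proved that, under Alexandrov curvature bounds, the set of nonexpansive extensions of a bounded nonexpansive mapping depends lower semi-continuously on the mapping and has a continuous selection. For curvature bound zero they obtained the same for extensions that preserve the Lipschitz constant, and in both cases the extensions may be confined to the closed convex hull of the original image. We give a short proof of these results which uses no selection theorem. The mappings are indexed by points of a Hilbert space and are then extended together, as one mapping of two variables. For hyperconvex targets the same idea gives nonexpansive extension operators in a few lines.
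\end{abstract}

\section{Introduction}

By the theorem of Kirszbraun \cite{Kir34} and Valentine \cite{Val45}, a Lipschitz mapping from a subset of one Hilbert space into another extends to the whole space with no increase of its Lipschitz constant. Lang and Schroeder \cite{LanSch97} proved a version for a source with curvature bounded below and a target with curvature bounded above (see also \cite{AleKapPet11}). The targets for which nothing need be assumed about the source are the hyperconvex spaces of Aronszajn and Panitchpakdi \cite{AroPan56}. For Hilbert spaces, an explicit formula is given in \cite{AzaLeGMud} and a recent account with simplified proofs in \cite{Gut26}.

Kopeck\'a \cite{Kop12a,Kop12} showed that in Euclidean and Hilbert spaces the extension can be made to depend continuously on the mapping, for the supremum distance. Kopeck\'a and Reich \cite{KopRei11} added the requirement that it take values in the closed convex hull of the original image. Esp\'inola and Nicolae \cite{EspNic15} carried these theorems over to the setting of Lang and Schroeder. Following Kopeck\'a's plan, they first prove that the set of extensions varies lower semi-continuously. They then put a $c$-structure on the function space and apply Horvath's generalization \cite{Hor91} of Michael's selection theorem. For hyperconvex targets they obtain nonexpansive selections from two theorems of Khamsi, Kirk and Mart\'inez-Y\'a\~nez \cite{KhaKirMar00} and several transfinite inductions.

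The purpose of this note is to prove the theorems of \cite{EspNic15}, with the same hypotheses and conclusions, more directly. To choose an extension from $A$ to $X$ for every mapping $f$ is to extend the single mapping $(a,f)\mapsto f(a)$. The space of mappings has no curvature bound in general, but it can be sent continuously into a Hilbert space $H$ in such a way that evaluation becomes nonexpansive on a subset of $X\times H$. One application of the Lang--Schroeder theorem then extends all nonexpansive mappings at once, and continuously. To preserve the individual Lipschitz constants we treat the mappings in increasing order of their constants, rounded up to multiples of $1/n$, and pass to a limit.

Section \ref{sec-sel} contains this construction, preceded by an independent short proof of lower semi-continuity. In Section \ref{sec-conv} the four results involving convex hulls are deduced together from the continuity of one retraction. Section \ref{sec-hyp} treats hyperconvex targets, where no Hilbert space is needed. Besides the two extension theorems for a single mapping, on which \cite{EspNic15} also rests, we use only partitions of unity and textbook comparison geometry.

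Several ingredients are borrowed. Applying Kirszbraun's theorem with one extra coordinate, in order to compare two mappings, is Kopeck\'a's idea \cite{Kop12}. Ciosmak \cite{Cio} recorded the estimate it gives in Euclidean spaces and showed that its order is sharp. Our proof of lower semi-continuity is a shortening of the one in \cite{Kop12,EspNic15}, and the projection onto the convex hull is used as in \cite{EspNic15}, which extends \cite{KopRei11}. Lemma \ref{lem-embed} is a quantitative form of the classical embedding of a metric space in a Hilbert space, which goes back to Dowker \cite{Dow47}. What we add is the simultaneous extension that replaces the selection theorems.

\section{Preliminaries}\label{sec-prelim}

Our general reference is \cite{Bri99}. Let $\kappa\le0$ and let $M^2_\kappa$ be the model plane of curvature $\kappa$. A geodesic space is {\it CAT$(\kappa)$} if distances between points of any geodesic triangle are at most the corresponding distances in its comparison triangle in $M^2_\kappa$. It is {\it CBB$(\kappa)$} if they are at least these distances. Closed balls are written $B(z,r)$, and {\it nonexpansive} means $1$-Lipschitz.

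Every CAT$(\kappa)$ space is CAT$(0)$. In a CAT$(0)$ space geodesics are unique, and we write $(1-s)z+sy$ for the point at distance $s\,d(z,y)$ from $z$ on the segment from $z$ to $y$. The mapping $y\mapsto(1-s)z+sy$ is $s$-Lipschitz. If $C$ is nonempty, complete and convex, then $\dist(\cdot,C)$ is convex, the nearest point projection $P_C$ is well defined and nonexpansive, and
\begin{equation}\label{eq-proj}
d(P_C(y),c)^2\le d(y,c)^2-\dist(y,C)^2\qquad\text{for all } c\in C;
\end{equation}
see \cite[II.2.2--II.2.5]{Bri99}. The smallest closed convex set containing $E$ is denoted by $\cco(E)$.

A metric space is {\it hyperconvex} if any balls $B(y_i,r_i)$ with $d(y_i,y_k)\le r_i+r_k$ for all $i,k$ have a common point. The {\it admissible hull} $\cov(E)$ of a bounded set $E$ is the intersection of the closed balls that contain it.

Let $X,Y$ be metric spaces and $\emptyset\ne A\subseteq X$. The space $C(A,Y)$ of bounded continuous mappings carries the supremum distance $d_\infty$. Its Lipschitz, $\lambda$-Lipschitz and nonexpansive members form the subspaces $\cL(A,Y)$, $\cL_\lambda(A,Y)$ and $\cN(A,Y)=\cL_1(A,Y)$. We write $\Lip(f)$ for the least Lipschitz constant of $f$ on its domain, and set
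\begin{align*}
\Phi(f)&=\{F\in\cN(X,Y): F|_A=f\}, && f\in\cN(A,Y),\\
\Psi(f)&=\{F\in\cL(X,Y): F|_A=f,\ \Lip(F)=\Lip(f)\}, && f\in\cL(A,Y).
\end{align*}
A {\it selection} of a multivalued mapping $\Gamma$ is a mapping $\gamma$ with $\gamma(f)\in\Gamma(f)$ for all $f$. One calls $\Gamma$ {\it lower semi-continuous} if $\{f:\Gamma(f)\cap V\neq\emptyset\}$ is open for every open $V$. Between metric spaces it suffices that, whenever $f_n\to f$ and $F\in\Gamma(f)$, there be $G_n\in\Gamma(f_n)$ with $G_n\to F$.

These are the two extension theorems we use.

\begin{theorem}[Lang, Schroeder \cite{LanSch97}]\label{thm-LS}
For $\kappa\le0$, every nonexpansive mapping from a nonempty subset of a CBB$(\kappa)$ space into a complete CAT$(\kappa)$ space has a nonexpansive extension to the whole space.
\end{theorem}

\begin{theorem}[Aronszajn, Panitchpakdi \cite{AroPan56}]\label{thm-AP}
Every nonexpansive mapping from a nonempty subset of a metric space into a hyperconvex space has a nonexpansive extension to the whole space.
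\end{theorem}

Given a real Hilbert space $H$ and $\lambda>0$, consider on $X\times H$ the metric
\[d_\lambda\big((x,s),(y,t)\big)^2=\lambda^2d(x,y)^2+\|s-t\|^2.\]
If $X$ is CBB$(\kappa)$, then so is $(X\times H,d_1)$. This is the usual fact about products, and the dimension of $H$ plays no role. Indeed, the $H$-component of a geodesic triangle lies in a plane. Replacing the $X$-component by its comparison triangle keeps the side lengths, increases no distance, and produces a geodesic triangle in $M_\kappa^2\times\mathbb{R}^2$, where Toponogov's theorem applies. Since the condition CBB$(0)$ is invariant under scaling, {\it Theorem \ref{thm-LS} applies to $(X\times H,d_\lambda)$ whenever $\lambda=1$ or $\kappa=0$.}

For the selections of $\Psi$ we need a standard substitute for Banach limits.

\begin{lemma}\label{lem-Lim}
Let $Y$ be a complete CAT$(0)$ space or a hyperconvex space. One can assign to each bounded sequence $(y_n)$ in $Y$ a point $\Lim y_n\in Y$ so that constant sequences are assigned their value and
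\[d(\Lim y_n,\Lim y_n')\le\limsup_n d(y_n,y_n').\]
\end{lemma}
\begin{proof}
Fix a nonprincipal ultrafilter $\omega$ on $\mathbb{N}$. The ultrapower $Y_\omega$ consists of the bounded sequences with distance $\lim_\omega d(y_n,y_n')$, sequences at distance zero being identified. It contains $Y$ as the constant sequences, and we need a nonexpansive retraction onto $Y$. In the first case $Y_\omega$ is CAT$(0)$ by \cite[II.3.10]{Bri99} and $Y$ is a complete convex subset, so we take $P_Y$. In the second we extend the identity of $Y$ by Theorem \ref{thm-AP}.
\end{proof}

\section{Lower semi-continuity and continuous selections}\label{sec-sel}

In this section and the next, $\kappa\le0$, $X$ is a CBB$(\kappa)$ space, $Y$ is a complete CAT$(\kappa)$ space and $A\subseteq X$ is nonempty. We fix a point $z\in Y$.

Both arguments below rest on one estimate. Let $F$ be a $\lambda$-Lipschitz mapping from $A$ or $X$ into $Y$ whose image has diameter at most $M$, and let $g:A\to Y$ satisfy $d_\infty(F|_A,g)\le\delta$. For $a\in A$ and $x$ in the domain of $F$,
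\begin{equation}\label{eq-basic}
d(F(x),g(a))^2\le\big(d(F(x),F(a))+\delta\big)^2\le\lambda^2d(x,a)^2+\delta(\delta+2M).
\end{equation}
The last term does not involve $\lambda$. For this reason mappings with large Lipschitz constant, which form a separate case in \cite[Lemma 3.2]{EspNic15}, need no special treatment.

\begin{theorem}\label{thm-lsc}
The mapping $\Phi$ is lower semi-continuous. If $\kappa=0$, so is $\Psi$.
\end{theorem}
\begin{proof}
Let $f_n\to f$ and let $F\in\Phi(f)$, respectively $F\in\Psi(f)$. In the first case put $\lambda_n=\lambda=1$. In the second put $\lambda_n=\Lip(f_n)$ and $\lambda=\Lip(f)$. In both cases $\liminf\lambda_n\ge\lambda$, so there are $s_n\in[0,1]$ with $s_n\to1$ and $s_n\lambda\le\lambda_n$. The mappings $F_n=(1-s_n)z+s_nF$ are $\lambda_n$-Lipschitz, converge uniformly to $F$, and have images of diameter at most $M=\diam F(X)$. Hence
\[\delta_n=d_\infty(F_n|_A,f_n)\to0\qquad\text{and}\qquad\varepsilon_n=\sqrt{\delta_n(\delta_n+2M)}\to0.\]
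It is enough to find a $\lambda_n$-Lipschitz extension $G_n$ of $f_n$ with $d_\infty(F_n,G_n)\le\varepsilon_n$. If $\lambda_n=0$, the constant extension will do. Otherwise \eqref{eq-basic} shows that
\[(x,0)\mapsto F_n(x)\quad(x\in X),\qquad(a,\varepsilon_n)\mapsto f_n(a)\quad(a\in A)\]
defines a nonexpansive mapping on a subset of $(X\times\mathbb{R},d_{\lambda_n})$. Extend it to $h$ by Theorem \ref{thm-LS} and take $G_n=h(\cdot,\varepsilon_n)$.
\end{proof}

To construct selections we replace the line by a Hilbert space with room for all the mappings.

\begin{lemma}\label{lem-embed}
For every metric space $Z$ and $o\in Z$ there are a Hilbert space $H$ and a continuous mapping $j:Z\to H$ such that, for all $p,q\in Z$,
\[\|j(p)\|>d(p,o)\qquad\text{and}\qquad\|j(p)-j(q)\|^2\ge d(p,q)\big(d(p,q)+4\|j(p)\|\big).\]
\end{lemma}
\begin{proof}
Metric spaces are paracompact \cite{Sto48}, so for each $n\ge1$ there is a continuous partition of unity $(\varphi_{n,i})_i$ on $Z$ whose supports have diameter less than $2^{-n}$. Let $H$ be the $\ell^2$ space over the pairs $(n,i)$ and put
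\[u(p)=\Big(\sqrt{2^{-n}\varphi_{n,i}(p)}\Big)_{n,i},\qquad r(p)=1+d(p,o),\qquad j(p)=9r(p)u(p).\]
The mapping $u$ has continuous coordinates and constant norm $1$, so it is continuous. Hence $j$ is continuous and $\|j(p)\|=9r(p)>d(p,o)$.

Let $\delta=d(p,q)$, $m=\min\{\delta,1\}$ and $R=\max\{r(p),r(q)\}$, so that $\delta\le2Rm$. The coordinates with a given $n$ contribute at most $2^{-n}$ to $\langle u(p),u(q)\rangle$, and nothing if $2^{-n}\le\delta$. The numbers $2^{-n}\le\delta$ add up to at least $m$, so $0\le\langle u(p),u(q)\rangle\le1-m$. Therefore
\[\|j(p)-j(q)\|^2\ge81\big(r(p)^2+r(q)^2\big)m\ge2Rm\,(2R+36R)\ge\delta\big(\delta+4\|j(p)\|\big).\qedhere\]
\end{proof}

Fix such $H$ and $j$ for $Z=\cL(A,Y)$, with $o$ the constant mapping $z$. Note that $j$ is injective and never vanishes. We say that $h:X\times H\to Y$ {\it $\lambda$-represents} a family $\cF\subseteq\cL_\lambda(A,Y)$ if $h$ is nonexpansive for $d_\lambda$, $h(\cdot,0)\equiv z$, and $h(\cdot,j(f))$ extends $f$ for every $f\in\cF$. These extensions are then $\lambda$-Lipschitz and satisfy
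\begin{equation}\label{eq-slices}
h(X,j(f))\subseteq B(z,\|j(f)\|),\qquad d_\infty\big(h(\cdot,j(f)),h(\cdot,j(g))\big)\le\|j(f)-j(g)\|.
\end{equation}
Such an $h$ also $\mu$-represents $\cF$ for every $\mu\ge\lambda$. The constant mapping $z$ $\lambda$-represents the empty family for every $\lambda$.

\begin{lemma}\label{lem-step}
Let $\lambda>0$, with $\lambda=1$ if $\kappa<0$. If $h$ $\lambda$-represents $\cF$, then some $h'$ that agrees with $h$ on $X\times j(\cF)$ $\lambda$-represents all of $\cL_\lambda(A,Y)$.
\end{lemma}
\begin{proof}
Put $h'=h$ on $X\times(j(\cF)\cup\{0\})$, and $h'(a,j(g))=g(a)$ for $a\in A$ and $g\in\cL_\lambda(A,Y)\setminus\cF$. By Theorem \ref{thm-LS} it suffices to check that this partial mapping is nonexpansive for $d_\lambda$. Only pairs containing a new point $(a,j(g))$ need attention.

If the other point is $(x,0)$, use $d(z,g(a))\le\|j(g)\|$. Otherwise it is $(x,j(f))$ for some $f$. The mapping $F=h'(\cdot,j(f))$, defined on $A$ or on $X$, is $\lambda$-Lipschitz, equals $f$ on $A$, and takes values in $B(z,\|j(f)\|)$. With $\delta=d_\infty(f,g)$, estimate \eqref{eq-basic} and Lemma \ref{lem-embed} give
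\[d(F(x),g(a))^2\le\lambda^2d(x,a)^2+\delta\big(\delta+4\|j(f)\|\big)\le\lambda^2d(x,a)^2+\|j(f)-j(g)\|^2.\qedhere\]
\end{proof}

\begin{theorem}\label{thm-sel-Phi}
The mapping $\Phi$ has a continuous selection $\alpha:\cN(A,Y)\to\cN(X,Y)$.
\end{theorem}
\begin{proof}
Lemma \ref{lem-step} with $\cF=\emptyset$ gives an $h$ that $1$-represents $\cN(A,Y)$. Put $\alpha(f)=h(\cdot,j(f))$ and use \eqref{eq-slices}.
\end{proof}

\begin{theorem}\label{thm-sel-Psi}
If $\kappa=0$, the mapping $\Psi$ has a continuous selection $\beta:\cL(A,Y)\to\cL(X,Y)$.
\end{theorem}
\begin{proof}
Fix $n\ge1$. Starting from the empty family, apply Lemma \ref{lem-step} successively with $\lambda=1/n,2/n,\dots$. We obtain $h_1,h_2,\dots$ such that $h_k$ $(k/n)$-represents $\cL_{k/n}(A,Y)$ and $h_{k+1}=h_k$ on $X\times j(\cL_{k/n}(A,Y))$. Thus the extension $\beta_n(f)=h_k(\cdot,j(f))$ of $f$ is the same for all $k\ge1$ with $k/n\ge\Lip(f)$, and it takes values in $B(z,\|j(f)\|)$. Using first the least such $k$, and then a $k$ that serves for both $f$ and $g$, we get
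\[\Lip(\beta_n(f))\le\Lip(f)+\frac1n,\qquad d_\infty(\beta_n(f),\beta_n(g))\le\|j(f)-j(g)\|.\]
Put $\beta(f)(x)=\Lim\beta_n(f)(x)$. By Lemma \ref{lem-Lim}, $\beta(f)$ extends $f$, takes values in $B(z,\|j(f)\|)$ and is $\Lip(f)$-Lipschitz, so it belongs to $\Psi(f)$. By the same lemma $d_\infty(\beta(f),\beta(g))\le\|j(f)-j(g)\|$, so $\beta$ is continuous.
\end{proof}

\section{Extensions with values in the closed convex hull}\label{sec-conv}

Let $\Phi_c(f)$ and $\Psi_c(f)$ consist of those $F$ in $\Phi(f)$ and $\Psi(f)$, respectively, for which $F(X)\subseteq\cco(f(A))$. The results of the previous section pass to these mappings through a retraction.

\begin{lemma}\label{lem-retract}
The mapping $\rho:C(X,Y)\to C(X,Y)$ given by $\rho(F)=P_{\cco(F(A))}\circ F$ is continuous.
\end{lemma}
\begin{proof}
Let $F,G\in C(X,Y)$ and put $\delta=d_\infty(F,G)$, $M=\diam F(X)$, $C=\cco(F(A))$, $D=\cco(G(A))$. The set $\{y:\dist(y,C)\le\delta\}$ is closed, convex and contains $G(A)$, so it contains $D$. Likewise every point of $C$ is within $\delta$ of $D$.

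For $x\in X$ let $y=F(x)$, $r=\dist(y,C)\le M$, $q=P_D(y)$ and $c=P_C(q)$. Then $d(y,q)\le r+\delta$ and $d(q,c)\le\delta$, so \eqref{eq-proj} yields
\[d(P_C(y),c)^2\le(r+2\delta)^2-r^2\le4\delta(M+\delta).\]
Since also $d(q,P_D(G(x)))\le\delta$, we conclude that $d_\infty(\rho(F),\rho(G))\le2\sqrt{\delta(M+\delta)}+2\delta$.
\end{proof}

\begin{theorem}\label{thm-conv}
The mapping $\Phi_c$ is lower semi-continuous and has a continuous selection. If $\kappa=0$, the same holds for $\Psi_c$.
\end{theorem}
\begin{proof}
The mapping $\rho$ leaves values on $A$ unchanged, does not increase Lipschitz constants, and fixes every $F$ with $F(X)\subseteq\cco(F(A))$. Hence $\Phi_c(f)=\rho(\Phi(f))$ and $\Psi_c(f)=\rho(\Psi(f))$. Composition with a continuous mapping preserves lower semi-continuity and takes continuous selections to continuous selections, so Theorems \ref{thm-lsc}, \ref{thm-sel-Phi} and \ref{thm-sel-Psi} apply.
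\end{proof}

\begin{remark}
The curvature of $X$ served only to extend mappings from subsets of $X\times H$. A complete $\mathbb{R}$-tree is CAT$(0)$ and hyperconvex \cite{Kirk98}. For such a target Theorem \ref{thm-AP} can replace Theorem \ref{thm-LS}, and all the results above hold for an arbitrary metric space $X$, as was observed in \cite{EspNic15}.
\end{remark}

\section{Nonexpansive selections for hyperconvex targets}\label{sec-hyp}

Now let $X$ be any metric space, $A\subseteq X$ nonempty and $Y$ hyperconvex. Since Theorem \ref{thm-AP} asks nothing of the source, the mappings can serve as their own indices. We write $c_y$ for the constant mapping on $A$ with value $y$. The next statement comprises Theorems 5.7 and 5.13 of \cite{EspNic15}.

\begin{theorem}\label{thm-hyp-Phi}
The mapping $\Phi$ has a nonexpansive selection $\alpha$ such that $\alpha(f)(X)\subseteq\cov(f(A))$ for every $f\in\cN(A,Y)$.
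\end{theorem}
\begin{proof}
Give $X\times\cN(A,Y)$ the metric $d+d_\infty$. Put $h(a,f)=f(a)$ for $a\in A$, $f\in\cN(A,Y)$, and $h(x,c_y)=y$ for $x\in X$, $y\in Y$. This partial mapping is nonexpansive, because
\[d(f(a),g(b))\le d(a,b)+d_\infty(f,g),\qquad d(f(a),y)\le d_\infty(f,c_y),\qquad d(y,y')=d_\infty(c_y,c_{y'}).\]
Extend it by Theorem \ref{thm-AP} and put $\alpha(f)=h(\cdot,f)$. Then $\alpha(f)$ is a nonexpansive extension of $f$, and $d_\infty(\alpha(f),\alpha(g))\le d_\infty(f,g)$. Taking $g=c_y$ shows that every ball $B(y,r)$ containing $f(A)$ contains $\alpha(f)(X)$.
\end{proof}

\begin{remark}
Given $F\in\Phi(f_0)$ with values in $\cov(f_0(A))$, the partial mapping stays nonexpansive if we also prescribe $h(\cdot,f_0)=F$. If the prescription at the constants is dropped, any $F\in\Phi(f_0)$ may be used. So each such $F$ lies on a nonexpansive selection. This recovers the fact, proved in \cite{EspNic15}, that $\Phi$ and its version with admissible hulls are nonexpansive for the Pompeiu--Hausdorff distance.
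\end{remark}

The mapping $\Psi$ is left untreated for hyperconvex targets in \cite[Remark 5.5]{EspNic15}. The ordering used in Theorem \ref{thm-sel-Psi} covers it as well.

\begin{theorem}\label{thm-hyp-Psi}
The mapping $\Psi$ has a nonexpansive selection $\beta$ such that $\beta(f)(X)\subseteq\cov(f(A))$ for every $f\in\cL(A,Y)$.
\end{theorem}
\begin{proof}
Fix $n\ge1$ and write $\cF_k=\cL_{k/n}(A,Y)$. By induction on $k\ge0$ we define a nonexpansive extension operator $\beta_n:\cF_k\to\cL_{k/n}(X,Y)$, each stage keeping the values of the previous one. On $\cF_0$ put $\beta_n(c_y)\equiv y$. For $k\ge1$ give $X\times\cF_k$ the metric $(k/n)d+d_\infty$. By the triangle inequality, the mapping equal to $\beta_n(f)(x)$ at $(x,f)\in X\times\cF_{k-1}$ and to $g(a)$ at $(a,g)\in A\times\cF_k$ is nonexpansive. Extend it to $h$ by Theorem \ref{thm-AP} and put $\beta_n(g)=h(\cdot,g)$ for $g\in\cF_k$.

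The resulting operator $\beta_n$ is nonexpansive on $\cL(A,Y)$, and $\Lip(\beta_n(f))\le\Lip(f)+1/n$. For every $y\in Y$, the values of $\beta_n(f)$ lie in $B(y,d_\infty(f,c_y))$. By Lemma \ref{lem-Lim}, $\beta(f)(x)=\Lim\beta_n(f)(x)$ defines a nonexpansive selection of $\Psi$. The values of $\beta(f)$ lie in the same balls, whose intersection is $\cov(f(A))$.
\end{proof}

\end{document}
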